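\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The full Navier-Stokes and $Q$-tensor system in bounded planar domains: global strong solutions, uniqueness of weak solutions and long-time behavior}
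\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Beris-Edwards system for nematic liquid crystal flows in a smooth bounded planar domain, with the no-slip condition for the velocity and Dirichlet, Robin or Neumann conditions for the $Q$-tensor. The periodic case is included. For every value of the alignment parameter $\xi$ and for data of any size in $H^1\times H^2$, we obtain a global strong solution that is uniformly bounded in time. We then prove well-posedness in the energy space $L^2\times H^1$: weak solutions are unique, without assuming an energy inequality, and they are strong for all positive times. Each solution converges in $H^2\times H^3$ to a single equilibrium, at an algebraic or exponential rate. Anisotropic quadratic elastic energies and coercive polynomial bulk potentials are allowed.

\smallskip\noindent
{\bf AMS subject classification:} 35A02, 35B40, 35B65, 35Q35, 76A15.
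\end{abstract}

\section{Introduction}

This paper concerns the global well-posedness and the asymptotic behavior of the Beris-Edwards model \cite{BE} of an incompressible nematic liquid crystal confined by walls. The unknowns are the velocity $u$, the pressure $P$ and the order parameter $Q$, which takes values in the space $S_0^{(d)}$ of symmetric traceless $d\times d$ matrices.

Let $\Omega\subset\RR^2$ be a bounded connected domain with smooth boundary and outer normal $\nn$, or let $\Omega=\T^2$. The velocity takes values in $\RR^m$, where $2\le m\le d\le3$. Thus planar flows and three-component flows independent of $x_3$ are both covered. Matrices such as $(\nabla u)_{ij}=\partial_ju_i$ are completed by zeros to size $d\times d$. In $\Omega\times\RR^+$ the system reads
\begin{align}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P&=\lambda\nabla\cdot(\tau+\sigma),\qquad \nabla\cdot u=0,\label{NS}\\
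Q_t+u\cdot\nabla Q-S_Q\nabla u&=\Gamma H(Q),\label{Qeq}
\end{align}
where $\nu,\lambda,\Gamma>0$ and the momentum equation has $m$ components. On $\partial\Omega$ we prescribe
\begin{equation}\label{BC}
u=0,\qquad\text{and either}\quad Q=Q_b\quad\text{or}\quad(\LL\nabla Q)\nn+w_0(Q-Q_b)=0.
\end{equation}
Here $Q_b\in C^\infty(\partial\Omega,S_0^{(d)})$ does not depend on time and $w_0\ge0$ is a constant. On $\T^2$ these conditions are dropped and $u$ has zero mean. The initial conditions are
\begin{equation}\label{IC}
u|_{t=0}=u_0,\qquad Q|_{t=0}=Q_0.
\end{equation}

The free energy and the molecular field are
\begin{gather*}
\F(Q)=\int_\Omega\Big(\frac12\LL\nabla Q\cdot\nabla Q+f_B(Q)\Big)dx+\frac{w_0}2\int_{\partial\Omega}|Q-Q_b|^2dS,\\
H=H(Q)=\nabla\cdot(\LL\nabla Q)-f_B'(Q).
\end{gather*}
We assume throughout that $\LL$ is a constant symmetric positive definite linear map on $S_0^{(d)}\times S_0^{(d)}$, and that $f_B$ is a polynomial on $S_0^{(d)}$, with gradient $f_B'\in S_0^{(d)}$, such that
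\[
f_B(Q)\ge c_0|Q|^2-C_0\qquad\text{for some }c_0,C_0>0.
\]
The standard example is $\LL=L\,\mathrm{Id}$ and $f_B=\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr^2(Q^2)$ with $L,c>0$. Positive definite energies with three elastic constants and stable sixth-order potentials are admissible too. With $\widehat Q=Q+\frac1d\Id$, and with $A^s,A^a$ the symmetric and skew-symmetric parts of a matrix $A$, the coupling terms are
\begin{gather*}
S_QA=(\xi A^s+A^a)\widehat Q+\widehat Q(\xi A^s-A^a)-2\xi\widehat Q\tr(QA),\\
\tau=-\xi\widehat QH-\xi H\widehat Q+2\xi\widehat Q\tr(QH)-\Sigma(Q),\qquad\sigma=QH-HQ,
\end{gather*}
where $\Sigma(Q)_{ij}=\partial_iQ:(\LL\nabla Q)_j$. The parameter $\xi\in\RR$ compares the aligning and tumbling effects of a shear flow. The case $\xi=0$ is called co-rotational.

Let us review the earlier work that is closest to ours. Paicu and Zarnescu proved global regularity and weak-strong uniqueness in $\RR^2$ for $\xi=0$ \cite{PZ12} and for small $|\xi|$ \cite{PZ11}. De Anna and Zarnescu \cite{DZ} proved uniqueness of weak solutions in $\RR^2$ by Fourier-analytic estimates in negative Sobolev spaces. On $\T^2$, Cavaterra, Rocca, Wu and Xu \cite{CRWX} treated all $\xi\in\RR$, for $d=2$ and the standard energy. They showed that data in $H^1\times H^2$ generate uniformly bounded strong solutions, each of which converges to an equilibrium. For anisotropic energies on $\T^2$, including a cubic term, and data with small $\|Q_0\|_{L^\infty}$, see \cite{LWX}.

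In bounded domains and for general $\xi$, Abels, Dolzmann and Liu \cite{ADL} constructed global weak solutions and local solutions with additional time regularity. Liu and Wang \cite{LW} obtained local strong solutions with anisotropic elasticity, and Hieber, Hussein and Wrona \cite{HHW} obtained global strong solutions for small data. Very recently Huang, Lin, Liu and Xu \cite{HLLX} pointed out that the planar boundary value problem with large data was open. They solved it for $\xi=0$, with one elastic constant, a sixth-order potential, Dirichlet conditions and data satisfying a compatibility condition. Their proof starts from a maximum principle for $|Q|$, which is not available when $\xi\ne0$.

Our first result (Theorem \ref{T1}) gives uniformly bounded global strong solutions of the boundary value problem for all $\xi$ and all data in $H^1\times H^2$ satisfying \eqref{BC}. The difficulty is that the periodic argument of \cite{CRWX} is exactly borderline: its Gronwall coefficient can accommodate $\|Q\|_{L^\infty}^2$, but no higher power. Near a wall one cannot differentiate the system in space and keep its cancellations. One can differentiate in time \cite{ADL,GR} and recover the space derivatives from a Stokes system with $Q$-dependent viscosity \cite{LW}, but this costs high powers of $\|Q\|_{L^\infty}$. We show that these powers enter the Gronwall coefficient only through their logarithm (Proposition \ref{high}). For this we interpolate with an exponent that depends on the solution, a device from \cite{PZ11,CRWX}.

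Our second result (Theorem \ref{T2}) removes the regularity assumption on the data. For every datum of finite energy the weak solution is unique, and it is strong for $t>0$, just as for the two-dimensional Navier-Stokes equations. We have no analogue, in a domain with boundary, of the commutator estimates used in \cite{DZ}, so we argue with time scales instead. We select arbitrarily large integers $J$ such that the squared distance between two solutions grows by at most $\exp(C\eps J/\ln J)$ after time $e^{-J}$. We then find at least $cJ/\ln J$ disjoint time intervals on which $S_Q$ is almost constant in time, and on each of them the distance contracts. For small $\eps$ the contraction prevails. Finally, the \L ojasiewicz-Simon method \cite{Si}, used as in \cite{CRWX}, gives convergence of every weak solution to an equilibrium (Theorem \ref{T3}).

Section 2 contains the functional setting and the statements. The higher-order inequality is derived in Section 3 and is used in Section 4 to construct global solutions. Uniqueness is proved in Section 5 and convergence to equilibrium in Section 6. An estimate for the Stokes system is deferred to the Appendix.

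\section{Preliminaries and Main Results}

\subsection{Notations}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $\mathbf H$ and $\mathbf V$ be the closures in $L^2$ and $H^1$ of the smooth compactly supported solenoidal fields (with zero mean, on $\T^2$), and let $\mathcal S$ be the Stokes operator. We refer to \cite{So} for their standard properties.

Let $B=-\nabla\cdot\LL\nabla+1$ on $L^2(\Omega,S_0^{(d)})$, with the homogeneous form of the boundary condition for $Q$. Then $B\ge1$ is self-adjoint, $D(B^{1/2})$ is $H^1_0$ or $H^1$, and $\|r\|_{H^{k+2}}\le C_k\|Br\|_{H^k}$ for $k\ge0$. Let $Q^\flat$ be the smooth solution of $-\nabla\cdot(\LL\nabla Q^\flat)+Q^\flat=0$ with the condition in \eqref{BC}; on $\T^2$, $Q^\flat=0$. We always write
\[
q=Q-Q^\flat,\qquad U=(u,q),\qquad g(Q)=f_B'(Q)-Q,\qquad\text{so that}\quad H=-Bq-g(Q).
\]
Equip $X_0=\mathbf H\times D(B^{1/2})$ with the norm $\|(v,r)\|_0^2=\|v\|^2+\lambda\|B^{1/2}r\|^2$. The operator $\Lc(v,r)=(\nu\mathcal Sv,\Gamma Br)$ is self-adjoint and positive definite on $X_0$. It generates a scale of spaces $X_s$ with norms $\|W\|_s=\|\Lc^{s/2}W\|_0$. In particular
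\[
X_1=\mathbf V\times D(B),\qquad\|(v,r)\|_1^2=\nu\|\nabla v\|^2+\lambda\Gamma\|Br\|^2,\qquad X_{-1}=\mathbf V'\times L^2.
\]
The pairing $\langle\cdot,\cdot\rangle$ of $X_{-1}$ with $X_1$ extends the inner product of $X_0$, and $\|W\|_0^2\le\|W\|_{-1}\|W\|_1$. Note that $U\in X_1$ means precisely that $u\in\mathbf V$ and that $Q\in H^2$ satisfies \eqref{BC}.

We shall use Agmon's inequality $\|r\|_{L^\infty}^2\le C\|r\|\|r\|_{H^2}$ and the inequality
\begin{equation}\label{GN}
\|r\|_{L^p}\le C\sqrt p\,\|r\|^{2/p}\|r\|_{H^1}^{1-2/p},\qquad2\le p<\infty,
\end{equation}
with $C$ independent of $p$ (see \cite[Section 3]{CRWX}; for a bounded domain use an extension operator). For integers $k\ge0$ set
\[
[r]_k=\|B^{1/2}\mathbf 1_{[e^k,e^{k+1})}(B)r\|.
\]
Then $\sum_k[r]_k^2=\|B^{1/2}r\|^2$, $[r]_k\le Ce^{k/2}\|r\|$ and $[r]_k\le e^{-k/2}\|Br\|$. Agmon's inequality, applied to each spectral block, gives $\|r\|_{L^\infty}\le C\sum_k[r]_k$. Splitting this sum into three parts, we obtain a form of the Br\'ezis-Gallouet inequality \cite{BG}: for $r\in D(B)$ and $0<\mu_1\le\mu_2$,
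\begin{equation}\label{split}
\|r\|_{L^\infty}\le C\sum_{e^k\le\mu_1}[r]_k+C\Big(1+\ln\frac{\mu_2}{\mu_1}\Big)^{1/2}\|r\|_{H^1}+C\mu_2^{-1/2}\|Br\|.
\end{equation}
The first term on the right is at most $C\mu_1^{1/2}\|r\|$.

From now on, positive constants $C,c$ depend on $\Omega$, on the coefficients, on $Q_b$ and on an upper bound for the $X_0$-norms of the states under consideration. Any further dependence will be stated.

\subsection{Weak solutions and basic energy law}

For $U\in X_1$ and $v\in\mathbf V$, the matrix $S_Q\nabla v$ is symmetric and traceless. Matrix algebra (cf.\ \cite[Section 2]{ADL}) and integration by parts give, respectively,
\begin{equation}\label{alg}
\begin{gathered}
-(\tau+\sigma):\nabla v=H:S_Q\nabla v+\Sigma(Q):\nabla v,\\
(\Sigma(Q),\nabla v)=-(H,v\cdot\nabla Q)=(Bq,v\cdot\nabla Q).
\end{gathered}
\end{equation}
Let $W=(v,r)\in X_1$. Testing \eqref{NS} with $v$ and \eqref{Qeq} with $\lambda Br$, we write the problem as
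\begin{equation}\label{abs}
U'+\G(U)=0,\qquad\G(U)=\Lc U+K(Q)U-N(U),
\end{equation}
where
\begin{align*}
\langle K(Q)(v_1,r_1),W\rangle&=\lambda(Br_1,S_Q\nabla v)-\lambda(S_Q\nabla v_1,Br),\\
\langle N(U),W\rangle&=(u\otimes u+\lambda\Sigma(Q),\nabla v)-\lambda(u\cdot\nabla Q,Br)-\lambda(g(Q),S_Q\nabla v+\Gamma Br).
\end{align*}
The operator $K(Q)$ is skew-symmetric: $\langle K(Q)W,W\rangle=0$. The map $\G:X_1\to X_{-1}$ is a continuous polynomial, hence Lipschitz on bounded sets. It is also weakly sequentially continuous, because $X_1$ embeds compactly in $L^4\times W^{1,4}$. For $U\in X_1$ we put
\[
\alpha=e+\|U\|_1,\qquad\rho=e+\|Q\|_{L^\infty}.
\]

\begin{lemma}\label{basic}
Let $U,\tilde U\in X_1$ and $W=(v,r)=U-\tilde U$. Then
\begin{equation}\label{b1}
\begin{gathered}
\rho^2\le C\ln\alpha,\qquad\|K(Q)\|_{X_1\to X_{-1}}\le C\rho^2,\\
\|\G(U)\|_{-1}\le C\rho^2\alpha,\qquad\langle\G(U),U\rangle\ge\tfrac12\|U\|_1^2-C.
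\end{gathered}
\end{equation}
Moreover $\G(U)-\G(\tilde U)=\Lc W+K(Q)W-F$, where
\begin{equation}\label{b2}
\|F\|_{-1}\le C(\rho+\tilde\rho)\big\||r|(|\nabla\tilde u|+|B\tilde q|)\big\|+C\big((\alpha+\tilde\alpha)\|W\|_0\|W\|_1\big)^{1/2},
\end{equation}
and
\begin{equation}\label{b3}
\langle\G(U)-\G(\tilde U),W\rangle\ge\tfrac12\|W\|_1^2-C\tilde\alpha^4(\alpha+\tilde\alpha)^2\|W\|_0^2.
\end{equation}
For arbitrary $W\in X_1$, the decomposition and the bounds \eqref{b2}, \eqref{b3} also hold for $\G'(U)W$ in place of $\G(U)-\G(\tilde U)$, with $\tilde U=U$ on the right-hand sides.
\end{lemma}

\begin{proof}
The bound on $\rho$ is \eqref{split} with $\mu_1=1$ and $\mu_2=\alpha^2$. Since $S_Q$ is a quadratic polynomial in $Q$, we have $|S_Q|\le C\rho^2$ and $|S_Q-S_{\tilde Q}|\le C(\rho+\tilde\rho)|r|$. By \eqref{GN}, $\|u\|_{L^4}^2+\|\nabla Q\|_{L^4}^2\le C\alpha$ and $\|v\|_{L^4}^2+\|\nabla r\|_{L^4}^2\le C\|W\|_0\|W\|_1$. Every polynomial in $Q$ is Lipschitz from bounded sets of $H^1$ to $L^2$. These facts give the upper bounds in \eqref{b1}. They also give \eqref{b2}, since $F=(K(\tilde Q)-K(Q))\tilde U+N(U)-N(\tilde U)$. By \eqref{alg},
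\[
\langle N(U),U\rangle=-\lambda(g(Q),S_Q\nabla u+\Gamma Bq)\le C\|U\|_1,
\]
which proves the lower bound in \eqref{b1}. Next, \eqref{b2}, $\rho^2\le C\alpha$ and Agmon's inequality give $\|F\|_{-1}^2\le C\tilde\alpha^2(\alpha+\tilde\alpha)\|W\|_0\|W\|_1$, and \eqref{b3} follows from Young's inequality. The last assertion follows by taking difference quotients.
\end{proof}

\begin{definition}
Let $U_0=(u_0,Q_0-Q^\flat)\in X_0$. A \emph{weak solution} of \eqref{NS}--\eqref{IC} is a function $U$ that belongs to $L^\infty(0,T;X_0)\cap L^2(0,T;X_1)$ for every $T>0$, satisfies \eqref{abs} in the sense of distributions, and has $U(0)=U_0$. A solution of \eqref{abs} is \emph{regular} on an interval $I$ if $U\in H^1(I';X_1)$ for every compact interval $I'\subset I$.
\end{definition}

This is the usual class of weak solutions, except that no energy inequality is required. By \eqref{b1}, $\|U'\|_{-1}\le C\alpha\ln\alpha$ is locally integrable. Hence $U$ is absolutely continuous in $X_{-1}$, which gives a meaning to the initial condition.

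\begin{lemma}[Basic energy law]\label{BEL}
Set $\E=\frac12\|u\|^2+\lambda\F(Q)$ and $\D=\nu\|\nabla u\|^2+\lambda\Gamma\|H\|^2$. A regular solution satisfies $\E'=-\D$. For $t\ge s$, the norm $\|U(t)\|_0$ is bounded in terms of $\|U(s)\|_0$. If $0<t-s\le1$, then
\begin{equation}\label{low}
\int_s^t\alpha^2\le C,\qquad\|U(t)-U(s)\|_{-1}\le C\sqrt{t-s}\,\ln\frac e{t-s}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{NS} with $u$ and \eqref{Qeq} with $-\lambda H$, and use \eqref{alg}. This gives $\E'=-\D$. The energy controls $\|U\|_0$ by our assumptions on $\LL$ and $f_B$, and $\alpha^2\le C(1+\D)$. For the last estimate, integrate $\alpha\ln\alpha\le(\alpha+\alpha^2/\Lambda)\ln\Lambda$ with $\Lambda=e(t-s)^{-1/2}$.
\end{proof}

\subsection{Main results}

In all three theorems $\xi\in\RR$ is arbitrary, and $\Omega$, $m$, $d$, $\LL$, $f_B$ and the boundary conditions are as in the Introduction.

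\begin{theorem}[Global strong solutions]\label{T1}
Let $u_0\in\mathbf V$ and let $Q_0\in H^2(\Omega,S_0^{(d)})$ satisfy \eqref{BC}. Then \eqref{NS}--\eqref{IC} has a unique solution with
\[
u\in C([0,\infty);\mathbf V)\cap L^2_{loc}([0,\infty);H^2),\qquad Q\in C([0,\infty);H^2)\cap L^2_{loc}([0,\infty);H^3).
\]
It satisfies $\|u(t)\|_{H^1}+\|Q(t)\|_{H^2}\le C$ for all $t\ge0$, where $C$ depends on the initial data only through a bound for $\|u_0\|_{H^1}+\|Q_0\|_{H^2}$.
\end{theorem}

\begin{theorem}[Well-posedness in the energy space]\label{T2}
Let $u_0\in\mathbf H$ and $Q_0\in H^1(\Omega,S_0^{(d)})$, with $Q_0=Q_b$ on $\partial\Omega$ in the Dirichlet case. Then \eqref{NS}--\eqref{IC} has exactly one weak solution. It is regular on $(0,\infty)$, it satisfies $\E(t)+\int_0^t\D=\E(0)$ for all $t\ge0$, and for every $\delta>0$
\begin{equation}\label{smooth}
\sup_{t\ge\delta}\big(\|u(t)\|_{H^2}+\|Q(t)\|_{H^3}+\|u_t(t)\|+\|Q_t(t)\|_{H^1}\big)\le C_\delta.
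\end{equation}
The constant $C_\delta$ depends on the initial data only through a bound for $\|u_0\|+\|Q_0\|_{H^1}$. For every $T>0$, the map $U_0\mapsto U$ is continuous from $X_0$ to $C([0,T];X_0)$.
\end{theorem}

\begin{theorem}[Convergence to equilibrium]\label{T3}
For every weak solution there are $\theta\in(0,\frac12]$ and a solution $Q_\infty$ of $H(Q_\infty)=0$ satisfying \eqref{BC} such that, for $t\ge1$,
\[
\|u(t)\|_{H^2}+\|Q(t)-Q_\infty\|_{H^3}\le
\begin{cases}Ct^{-\frac\theta{1-2\theta}}&\text{if }\theta<\frac12,\\ Ce^{-ct}&\text{if }\theta=\frac12.\end{cases}
\]
Here $\theta$ is the exponent of $Q_\infty$ in Lemma \ref{LS}, and $C,c$ depend on the solution.
\end{theorem}

\begin{remark}
The existence and convergence theorems of \cite{CRWX} are contained in the case $\Omega=\T^2$, $d=2$, $\LL=L\,\mathrm{Id}$. The rate need not be exponential: on $\T^2$ with $f_B=|Q|^4$, nonzero spatially constant solutions decay like $t^{-1/2}$. Cubic elastic terms and singular bulk potentials are not covered by our results.
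\end{remark}

\section{Higher-Order Energy Inequality}

In this section $U$ is a regular solution on an interval $I$. Locally in time, $U'\in L^2(X_1)$ and $U''=-\G'(U)U'\in L^2(X_{-1})$. Hence $U'$ is continuous in $X_0$ and $\|U'\|_0^2$ is absolutely continuous. Define
\[
y=(e^6+\|U'\|_0^2)^{1/2},\qquad\ell=\ln y\ge3.
\]
Since $\langle\G(U),U\rangle=-\langle U',U\rangle\le Cy$, we get from \eqref{b1} that
\begin{equation}\label{ay}
\alpha^2\le Cy,\qquad\rho^2\le C\ell,\qquad\|Q_t\|\le C\|U'\|_{-1}\le C\rho^2\alpha.
\end{equation}

We first recover the space derivatives. The only feature of the constants that will matter is that they grow polynomially in $\rho$. The following lemma is proved in the Appendix.

\begin{lemma}\label{stokes}
Let $\MM\in W^{1,4}(\Omega)$ be a field of symmetric linear maps on $\RR^{m\times2}$ with $\nu\le\MM\le\mu$, where $\mu\ge1$. If $f\in L^2$, and $u\in\mathbf V$ satisfies $(\MM\nabla u,\nabla v)=(f,v)$ for all $v\in\mathbf V$, then
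\[
\|u\|_{H^2}\le C(\Omega,\nu)\,\mu^2\big(\|f\|+(1+\|\nabla\MM\|_{L^4}^2)\|\nabla u\|\big).
\]
\end{lemma}

\begin{lemma}\label{ell}
There is an exponent $k_0$, depending only on the degree of $f_B$, such that at every time in $I$
\[
h:=1+\|u\|_{H^2}+\|Q\|_{H^3}\le C\rho^{k_0}y.
\]
\end{lemma}

\begin{proof}
As in \cite{LW}, we insert
\begin{equation}\label{Hsub}
\Gamma H=Q_t+u\cdot\nabla Q-S_Q\nabla u
\end{equation}
into the term $(H,S_Q\nabla v)$ of the momentum equation. We obtain $(\MM\nabla u,\nabla v)=(f,v)$ for $v\in\mathbf V$, with $\MM=\nu+\frac\lambda\Gamma S_Q^*S_Q$ and
\begin{equation}\label{f}
f=-u_t-u\cdot\nabla u-\lambda H:\nabla Q-\frac\lambda\Gamma\nabla\cdot S_Q^*(Q_t+u\cdot\nabla Q).
\end{equation}
Here $\nu\le\MM\le C\rho^4$ and $\|\nabla\MM\|_{L^4}^2\le C\rho^6\alpha$.

We check first that $h$ is finite. From $U\in X_1$ and $U'\in X_0$ we have $f\in L^{4/3}$. The map $f\mapsto u$ is bounded from $\mathbf V'$ to $H^1$, and from $\mathbf H$ to $H^2$ by Lemma \ref{stokes}. By interpolation it maps the dual of $[\mathbf H,\mathbf V]_{1/2}\subset L^4$ to $H^{3/2}$. Hence $u\in W^{1,4}\subset L^\infty$. Then $H\in L^4$ by \eqref{Hsub}, so $f\in L^2$ and $u\in H^2$. Finally \eqref{Hsub} gives $H\in H^1$, so $Q\in H^3$.

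Let $k$ denote exponents that depend only on the degree of $f_B$. Put $\varphi=|u|+|\nabla Q|$ and
\[
\Psi=|u_t|+|\nabla Q_t|+\varphi\,(1+|\nabla u|+|\nabla^2Q|+|Q_t|)+\varphi^3.
\]
By \eqref{f} and \eqref{Hsub}, $|f|\le C\rho^k\Psi$ and $|\nabla H|\le C\rho^k(\Psi+|\nabla^2u|)$. By \eqref{GN} and \eqref{ay},
\[
\|\varphi\|_{L^4}^2\le C\alpha,\quad\|\varphi\|_{L^6}^3\le C\alpha^2,\quad\|\nabla u\|_{L^4}^2+\|\nabla^2Q\|_{L^4}^2\le C\alpha h,\quad\|Q_t\|_{L^4}^2\le C\rho^2\alpha y.
\]
As $\alpha^2\le Cy$, it follows that $\|\Psi\|\le C(\rho y+\sqrt{yh})$. Lemma \ref{stokes} and the elliptic estimate for $Bq=-H-g(Q)$ now give $h\le C\rho^k(y+\sqrt{yh})$. Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{high}
Almost everywhere in $I$,
\begin{equation}\label{hi}
\frac d{dt}y^2+\|U'\|_1^2\le C\rho^2(\ln\rho)\,\alpha^2y^2.
\end{equation}
\end{proposition}

\begin{proof}
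Put $\psi=|\nabla u|+|Bq|$ and pair $U''+\G'(U)U'=0$ with $U'$. The term $K(Q)U'$ drops out, so \eqref{b2} and Young's inequality give
\begin{equation}\label{hi0}
\frac d{dt}y^2+\|U'\|_1^2\le C\rho^2\|\psi Q_t\|^2+C\alpha^2y^2.
\end{equation}
Let $p\ge4$. By \eqref{GN}, \eqref{ay} and Lemma \ref{ell},
\[
\|Q_t\|_{L^p}\le C\sqrt p\,(\rho^2\alpha)^{2/p}y^{1-2/p},\qquad
\|\psi\|_{L^{2p/(p-2)}}\le C\alpha^{1-2/p}(\rho^{k_0}y)^{2/p},
\]
with $C$ independent of $p$. In the product, the exponents of $\alpha$ and $y$ both add up to one:
\[
\|\psi Q_t\|\le C\sqrt p\,\rho^{(4+2k_0)/p}\alpha y.
\]
The choice $p=4\ln\rho$ gives $\|\psi Q_t\|^2\le C(\ln\rho)\alpha^2y^2$, which we insert into \eqref{hi0}.
\end{proof}

\begin{corollary}\label{cor}
If $s,t\in I$ and $0<t-s\le1$, then
\begin{equation}\label{FGT}
\int_s^ty\,\ell^{-4}\le C,\qquad\ell(t)\le\ell(s)^C,\qquad\ell(t)\le C\Big(\ln\frac e{t-s}\Big)^C.
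\end{equation}
\end{corollary}

\begin{proof}
By \eqref{ay}, $\|U'\|_0^4\le\|U'\|_{-1}^2\|U'\|_1^2\le C\ell^2y\|U'\|_1^2$. Thus $\|U'\|_1^2\ge cy^3\ell^{-2}-C$, and \eqref{hi} implies
\[
\ell'+cy\ell^{-2}\le C\rho^2(\ln\rho)\alpha^2\le C\ell(\ln\ell)\alpha^2.
\]
Divide by $\ell^2$ and integrate, using \eqref{low}. This step, which follows an idea of \cite{FGT}, gives the first bound. The second follows from $(\ln\ln\ell)'\le C\alpha^2$. By the first bound, $\ell\le C\ln(e/(t-s))$ at some point of $(s,t)$. The second bound, applied from that point, gives the third.
\end{proof}

\section{Global Strong Solutions}

\subsection{Galerkin approximation scheme}

We begin with the compatible data $\mathfrak D=\{U_0\in X_1:\G(U_0)\in X_0\}$, the class used in \cite{ADL,LW,HLLX}. This set is dense in $X_1$, and hence in $X_0$. Indeed, it contains all pairs $(u,q)$ in which $u\in\mathbf V$ is smooth and compactly supported and $q+B^{-1}g(Q^\flat)$ is a finite sum of eigenfunctions of $B$. Such pairs are smooth, and in the Dirichlet case they satisfy $H=0$ on $\partial\Omega$.

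\begin{proposition}\label{comp}
For $U_0\in\mathfrak D$ there is a regular solution on $[0,\infty)$ with $U(0)=U_0$.
\end{proposition}

\begin{proof}
Let $V_i\subset X_1$ be spanned by $U_0$ and the first $i$ eigenfunctions of $\Lc$. Let $U_i(t)\in V_i$ solve
\[
\langle U_i'+\G(U_i),W\rangle=0\quad\text{for all }W\in V_i,\qquad U_i(0)=U_0.
\]
Then $\|U_i'(0)\|_0\le\|\G(U_0)\|_0$. Test the equation with $U_i$, and its time derivative with $U_i'$. As long as $\|U_i\|_0\le\|U_0\|_0+1$, Lemma \ref{basic} gives
\[
\alpha_i^2\le Cy_i,\qquad(y_i^2)'+\|U_i'\|_1^2\le C\alpha_i^6y_i^2\le Cy_i^5.
\]
Also $\|U_i(t)-U_0\|_0\le\int_0^ty_i$. So $U_i$ is bounded in $H^1(0,T_0;X_1)$, where $T_0>0$ depends only on bounds for $\|U_0\|_0$ and $\|\G(U_0)\|_0$. A subsequence converges weakly in this space, and therefore weakly in $X_1$ at every time. By the weak continuity of $\G$, the limit is a regular solution on $[0,T_0]$.

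A regular solution takes its values in $\mathfrak D$. By Lemma \ref{BEL} and \eqref{FGT}, the norms $\|U\|_0$ and $\|\G(U)\|_0=\|U'\|_0$ remain bounded along it. The construction can therefore be repeated with a fixed time step.
\end{proof}

\subsection{Estimates up to the initial time}

To remove the compatibility condition, we need bounds that involve only $\|U_0\|_1$.

\begin{lemma}\label{init}
The solution in Proposition \ref{comp} satisfies
\[
\sup_{t\ge0}\|U(t)\|_1^2+\int_0^1\big(\|U'\|_0^2+\|u\|_{H^2}^2+\|Q\|_{H^3}^2\big)dt\le C,
\]
where $C$ depends on $U_0$ only through a bound for $\|U_0\|_1$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\|U_0\|_1$. By \eqref{ay} and \eqref{FGT}, we only need to consider $t\le1$.

\emph{Step 1: the bound in $X_1$.} Let $W=U-U_0$, so that $W'+\G(U)-\G(U_0)=-\G(U_0)$. By \eqref{b3},
\[
(\|W\|_0^2)'+\tfrac12\|W\|_1^2\le C\alpha^2\|W\|_0^2+C,\qquad\text{and hence}\qquad\|W(t)\|_0^2+\int_0^t\alpha^2\le Ct.
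\]
Now \eqref{split} with $\mu_1=1$, $\mu_2=y$ and the last bound in \eqref{FGT} give $\|Q(t)-Q_0\|_{L^\infty}\le C(1+\sqrt{t\ell(t)})\le C$. Therefore $\rho\le C$ and $\|U'\|_{-1}\le C\alpha$. Since $2t\|U'\|_0^2\le t^2\|U'\|_1^2+\|U'\|_{-1}^2$, inequality \eqref{hi} gives $(t^2y^2)'\le C\alpha^2(t^2y^2+1)$, so $ty^2\le C$. A second application of \eqref{b3} yields
\[
\tfrac12\|W\|_1^2\le y\|W\|_0+C\|W\|_1+Cy\|W\|_0^2\le C+C\|W\|_1.
\]
Thus $\alpha\le C$. The linearized form of \eqref{b3} now gives
\begin{equation}\label{lin}
(\|U'\|_0^2)'+\|U'\|_1^2\le C\|U'\|_0^2.
\end{equation}

\emph{Step 2: the integral bound.} We use a nonlinear interpolation argument in the spirit of \cite{Ta}. If $\tilde U\in X_2$ and $\|\tilde U\|_1\le\|U_0\|_1$, then
\begin{equation}\label{frac}
\|\G(\tilde U)\|_{-3/4}\le C(1+\|\tilde U\|_{5/4}).
\end{equation}
Indeed, interpolation shows that $X_{5/4}\subset H^{5/4}\times H^{9/4}$, and that $(A_1,A_2)\mapsto(\nabla\cdot A_1,A_2)$ is bounded from $H^{1/4}\times H^{1/4}$ to $X_{-3/4}$; here we use $D(B^{1/8})=H^{1/4}$. The element $\G(\tilde U)$ has this form. Each of its terms is controlled by one of the product laws $H^2\cdot H^{1/4}\subset H^{1/4}$ and $H^1\cdot H^1\subset H^{1/4}$.

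Fix $s\in(0,1]$, let $\Pi=\mathbf 1_{[0,1/s]}(\Lc)$, and set
\begin{gather*}
U^s=\Pi U_0,\qquad f_0=\Pi\G(U^s),\qquad f_1=\G(U^s)-f_0,\\
\eta(s)=\|U_0-U^s\|_0^2+s^{5/4}(1+\|U^s\|_{5/4}^2).
\end{gather*}
By \eqref{frac}, $s^2\|f_0\|_0^2+s\|f_1\|_{-1}^2\le C\eta(s)$. For $W=U-U^s$, \eqref{b3} gives
\[
(\|W\|_0^2)'+\tfrac12\|W\|_1^2\le Cs^{-1}\|W\|_0^2+s\|f_0\|_0^2+2\|f_1\|_{-1}^2,
\]
and hence $\int_0^s\|W\|_1^2\le C\eta(s)$. Since $\G$ is Lipschitz on bounded sets, we can write $U'=-f_0+f_2$ with $\int_0^s\|f_2\|_{-1}^2\le C\eta(s)$. Pairing this identity with $U'$ gives $\|U'\|_0^2\le\|f_0\|_0^2+2\|f_2\|_{-1}\|U'\|_1$. By \eqref{lin},
\[
(t^2\|U'\|_0^2)'\le Ct\|U'\|_0^2-t^2\|U'\|_1^2\le Ct\|f_0\|_0^2+C\|f_2\|_{-1}^2.
\]
Integrating over $(0,s)$, we find $\|U'(s)\|_0^2\le Cs^{-2}\eta(s)$. For each eigenvalue $\mu$ of $\Lc$ we have $\int_{1/\mu}^\infty s^{-2}ds=\mu$ and $\mu^{5/4}\int_0^{1/\mu}s^{-3/4}ds=4\mu$. Expanding $U_0$ in eigenfunctions, we conclude that $\int_0^1s^{-2}\eta(s)ds\le C(1+\|U_0\|_1^2)$. This bounds $\int_0^1\|U'\|_0^2$, and Lemma \ref{ell} bounds the remaining terms.
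\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{exist}
For every $U_0\in X_0$ there is a weak solution $U\in C([0,\infty);X_0)$ that is regular on $(0,\infty)$ and satisfies \eqref{smooth} and the energy identity. If $U_0\in X_1$, it can be chosen with the regularity and the bound stated in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Take data in $\mathfrak D$ that converge to $U_0$ in $X_0$, and in $X_1$ if $U_0\in X_1$. By Lemma \ref{BEL}, the corresponding solutions are bounded in $L^\infty(0,\infty;X_0)$ and in $L^2(0,T;X_1)$. By Lemma \ref{ell}, Corollary \ref{cor} and \eqref{hi}, they satisfy \eqref{smooth} uniformly and are bounded in $H^1(\delta,T;X_1)$ for $0<\delta<T$. By the Arzel\`a-Ascoli theorem, a subsequence converges in every $C([\delta,T];X_1)$ to a regular solution $U$ on $(0,\infty)$. By \eqref{low}, $U(t)\to U_0$ in $X_{-1}$, and hence weakly in $X_0$, as $t\to0$. Moreover $\E(t)\le\E(0)$.

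By the choice of $Q^\flat$,
\begin{equation}\label{Esplit}
\E=\frac12\|U\|_0^2+\lambda\int_\Omega\Big(f_B(Q)-\frac12|Q|^2\Big)dx+\text{const},
\end{equation}
and the integral is weakly sequentially continuous on $X_0$. Thus $U(t)\to U_0$ strongly in $X_0$, and the energy identity extends to $t=0$.

If $U_0\in X_1$, the bounds of Lemma \ref{init} pass to the limit. Continuity in $H^1\times H^2$ then follows from $U\in H^1(0,T;L^2\times H^1)\cap L^2(0,T;H^2\times H^3)$.
\end{proof}

\section{Uniqueness of Weak Solutions}

\subsection{Proof of Theorem \ref{T1}}

The derivative of a weak solution is not known a priori to lie in $L^2(0,T;X_{-1})$: the bound $\|U'\|_{-1}\le C\alpha\ln\alpha$ misses this by one logarithm. A truncation in time, similar to the classical Lipschitz truncation, shows that this loss is harmless.

\begin{lemma}\label{chain}
Let $W\in W^{1,1}(s,t;X_{-1})$ with $W(s),W(t)\in X_1$. Suppose that, almost everywhere,
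\[
\|W\|_1\le\beta,\qquad\|W'\|_{-1}\le C\beta\ln\beta,\qquad\langle W',W\rangle\le\chi,
\]
where $e\le\beta\in L^2(s,t)$ and $0\le\chi\in L^1(s,t)$. Then $\|W(t)\|_0^2\le\|W(s)\|_0^2+2\int_s^t\chi$.
\end{lemma}

\begin{proof}
The function $\|W(\cdot)\|_1:[s,t]\to[0,\infty]$ is lower semicontinuous. So for large $\Lambda$, the set $O_\Lambda=\{\|W\|_1>\Lambda\}$ is an open subset of $(s,t)$. Let $W_\Lambda$ equal $W$ outside $O_\Lambda$ and interpolate affinely on each component of $O_\Lambda$. Then $\|W_\Lambda\|_1\le\Lambda$ everywhere and $W_\Lambda\in W^{1,1}(s,t;X_{-1})$. Its derivative is $W'$ almost everywhere outside $O_\Lambda$, and is the mean of $W'$ on each component. The identity
\[
\|W_\Lambda(t_2)\|_0^2-\|W_\Lambda(t_1)\|_0^2=\langle W_\Lambda(t_2)-W_\Lambda(t_1),W_\Lambda(t_2)+W_\Lambda(t_1)\rangle
\]
and the weak continuity of $W_\Lambda$ in $X_1$ show that $\|W_\Lambda\|_0^2$ is absolutely continuous, with derivative $2\langle W_\Lambda',W_\Lambda\rangle$. Hence
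\[
\|W(t)\|_0^2-\|W(s)\|_0^2\le2\int_s^t\chi+CR(\Lambda),\qquad R(\Lambda)=\Lambda\int_{\{\beta>\Lambda\}}\beta\ln\beta.
\]
By Fubini's theorem,
\[
\int_e^\infty\frac{R(\Lambda)}{\Lambda\ln\Lambda}\,d\Lambda=\int_s^t\beta\ln\beta\int_e^\beta\frac{d\Lambda}{\ln\Lambda}\le C\int_s^t\beta^2<\infty.
\]
Since $1/(\Lambda\ln\Lambda)$ is not integrable at infinity, $\liminf_{\Lambda\to\infty}R(\Lambda)=0$.
\end{proof}

\begin{corollary}\label{ws}
If $U$ is a weak solution and $U(s)\in X_1$ for some $s\ge0$, then $U$ coincides on $[s,\infty)$ with the solution $\tilde U$ of Proposition \ref{exist} starting from $U(s)$. In particular, every weak solution is regular on $(0,\infty)$.
\end{corollary}

\begin{proof}
Let $W=U-\tilde U$ and $\beta=\alpha+\tilde\alpha$. Since $\tilde\alpha$ is bounded, \eqref{b1} and \eqref{b3} allow us to apply Lemma \ref{chain} with $\chi=C\beta^2\|W\|_0^2$, for almost every $t>s$. Gronwall's lemma gives $W=0$. The last assertion holds because $U(s)\in X_1$ for almost every $s$.
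\end{proof}

Theorem \ref{T1} follows from Proposition \ref{exist} and Corollary \ref{ws} with $s=0$. \qed

\subsection{Choice of time scales}

It remains to exclude branching at $t=0$ when $U_0=(u_0,q_0)$ is only in $X_0$. Let $U,\tilde U$ be two weak solutions with this datum. For the rest of Section 5, $\alpha$, $\rho$ and $y^2$ denote the \emph{sums} of the corresponding quantities for $U$ and $\tilde U$, and $\ell=\ln y$. Both solutions are regular for $t>0$. By Lemma \ref{BEL} and Section 3, on $(0,1]$ we have
\begin{equation}\label{facts}
\alpha^2\le Cy,\qquad\ell'\le C\rho^2(\ln\rho)\alpha^2,\qquad\int_0^1(\alpha^2+y\ell^{-4})\le C,
\end{equation}
and
\begin{equation}\label{near0}
\|U(t)-U_0\|_{-1}+\|\tilde U(t)-U_0\|_{-1}\le C\sqrt t\,\ln(e/t).
\end{equation}
Below, $\eps\in(0,1)$ is a small parameter, $J$ is a large integer, and
\[
n=\ln J,\qquad t_*=e^{1-J},\qquad\Theta=n\rho^2\alpha^2.
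\]
\emph{All constants are independent of $\eps$ and $J$.} We always take $J$ so large that $n\ge1/\eps$.

\begin{lemma}\label{scales}
There is $T\in(0,1)$ such that, for every $\eps\in(0,1)$, there are arbitrarily large $J$ for which
\begin{gather}
\rho^2\le CJ/n\quad\text{and}\quad\ell\le CJ\quad\text{on }[t_*,T],\label{s1}\\
\int_{t_*}^{e^{-J/2}}\alpha^2\le C\eps/n,\qquad\int_{t_*}^T\Theta\le C\eps J/n.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: a bound on each scale.} For integers $j\ge16$ put
\[
I_j=[e^{-j-1},e^{-j}],\qquad\gamma_j=\int_{I_j\cup I_{j+1}}\alpha^2,\qquad b_j=\ln j+\Big(\sum_{k\le j}[q_0]_k\Big)^2\le Cj,
\]
and let $z_j(t)=b_j+(\ell(t)-j)_+$. For $t\in I_j\cup I_{j+1}$, \eqref{near0} gives $\|q(t)-q_0\|\le Cje^{-j/2}$. Apply \eqref{split} to $q(t)$ with $\mu_1=e^jj^{-2}$ and $\mu_2=\max\{e^j,y(t)\}$. In the first sum we may replace $q(t)$ by $q_0$ at the cost of a bounded error. We obtain $\rho^2\le Cz_j$ on $I_j\cup I_{j+1}$. By \eqref{facts}, it follows that $(\ln\ln z_j)'\le C\alpha^2$ there.

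The integral bound in \eqref{facts} gives a point of $I_{j+1}$ at which $y\ell^{-4}\le Ce^j$. At that point $\ell\le j+C\ln j$, so $z_j\le Cb_j$. Integrating forward in time, we conclude that
\begin{equation}\label{zj}
\rho^2+(\ell-j)_+\le C(Cb_j)^{\exp(C\gamma_j)}\qquad\text{on }I_j.
\end{equation}
Since $\gamma_j\to0$, we can fix $j_0\ge16$ such that the exponent in \eqref{zj} is at most $3/2$ for $j\ge j_0$. Set $T=e^{-j_0}$.

\emph{Step 2: choice of $J$.} The sequence
\[
\Phi(j)=\int_0^{e^{-j}}\alpha^2+\sum_{k>j}[q_0]_k^2
\]
is nonnegative, so $\Phi(j)+\eps\ln\ln\ln j\to\infty$. There are thus arbitrarily large $J$ at which the latter sequence is at least as large as all its earlier terms. For such $J$, the mean value theorem gives
\begin{equation}\label{record}
\Phi(j)-\Phi(J)\le\eps(\ln\ln\ln J-\ln\ln\ln j)\le C\eps\frac{\ln(J/j)}{n\ln n},\qquad\sqrt J\le j\le J.
\end{equation}
Let $j_1=\lfloor J/n^6\rfloor$. Then $\Phi(j_1)-\Phi(J)\le C\eps/n$. Consequently
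\begin{equation}\label{j1}
\int_{t_*}^{e^{-j_1}}\alpha^2\le\frac{C\eps}n,\qquad b_J\le n+Cj_1+2J\sum_{j_1<k\le J}[q_0]_k^2\le\frac{CJ}n.
\end{equation}
If $\sqrt J\le j\le J-2$, then $\gamma_j\le\Phi(j)-\Phi(J)$. Since $\ln(Cb_j)\le Cn$, the right-hand side of \eqref{zj} is then at most
\[
Cb_je^{Cn\gamma_j}\le Cb_j(J/j)^{C/\ln n}.
\]
For large $J$, the right-hand side of \eqref{zj} is therefore bounded by
\[
\begin{cases}
Cb_J\le CJ/n&\text{if }j_1\le j\le J-2,\\
Cj(J/j)^{1/2}\le CJ/n^3&\text{if }\sqrt J\le j<j_1,\\
Cj^{3/2}\le CJ/n^3&\text{if }j_0\le j<\sqrt J.
\end{cases}
\]
This proves \eqref{s1}. The first bound in \eqref{s2} is contained in \eqref{j1}. For the second, split the integral at $e^{-j_1}$:
\[
\int_{t_*}^T\Theta\le Cn\Big(\frac Jn\cdot\frac\eps n+\frac J{n^3}\Big)\le\frac{C\eps J}n.\qedhere
\]
\end{proof}

\subsection{Growth and contraction of the difference}

Let $J$ be as in Lemma \ref{scales}. The difference $W=(v,r)=U-\tilde U$ satisfies
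\begin{equation}\label{Weq}
W'+\Lc W+K(Q)W=F,\qquad\|F\|_{-1}^2\le C\rho^2\alpha^2\|r\|_{L^\infty}^2+C\alpha\|W\|_0\|W\|_1.
\end{equation}
The norm $\|W\|_0$ does not control $\|r\|_{L^\infty}$, so we add a term $Z$ that accounts for the low frequencies of $r$. We also add a weighted negative norm $M$, which is small at $t_*$ because $W(0)=0$. With $\kappa=J^{-8}y$, define
\[
Z=\sum_{k\ge0}\min\{1,\kappa e^{-k}\}[r]_k,\qquad M=\frac{\|W\|_{-1}^2}{J^3t},\qquad Y=\|W\|_0^2+Z^2+M.
\]
These functions are absolutely continuous on $[t_*,T]$. Summing geometric series, we find
\begin{equation}\label{Z}
\sum_{k\ge0}\min\{1,\kappa e^{-k}\}e^{k/2}\le C\kappa^{1/2},\qquad\text{and so}\qquad Z^2\le C\kappa\|W\|_{-1}^2=CJ^{-5}tyM.
\end{equation}

\begin{lemma}\label{growth}
For large $J$ we have $Y(t_*)\le CJ$ and $\int_{t_*}^TJ^3\kappa\le C/J$. On $[t_*,T]$,
\begin{gather}
\|F\|_{-1}^2\le C\Theta Y+Cn^{-1}\|W\|_1^2,\label{g1}\\
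M'+\frac M{2t}\le CJ^{-1}\big(\|W\|_1^2+\|F\|_{-1}^2\big),\label{g2}\\
Y'+\|W\|_1^2\le C(\Theta+J^3\kappa)Y.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $Z^2\le C\ell\|W\|_0^2\le CJ$. By \eqref{near0}, $M(t_*)\le C/J$. Thus $Y(t_*)\le CJ$. Next, \eqref{facts} and \eqref{s1} give $\int_{t_*}^Ty\le CJ^4$, which is the bound on $\kappa$.

Inequality \eqref{split} with $\mu_1=\kappa$ and $\mu_2=J^2y$ gives
\[
\|r\|_{L^\infty}^2\le C\big(Z^2+n\|W\|_0^2+J^{-2}y^{-1}\|W\|_1^2\big).
\]
Insert this into \eqref{Weq}. Since $\rho^2\alpha^2\le CJy$ and $\alpha\|W\|_0\|W\|_1\le n\alpha^2\|W\|_0^2+n^{-1}\|W\|_1^2$, we get \eqref{g1}.

By \eqref{Weq}, \eqref{b1} and \eqref{s1}, we have $\|W'\|_{-1}\le CJ\|W\|_1+\|F\|_{-1}$. Differentiating $M$ and using Young's inequality gives $M'+M/(2t)\le2J^{-3}\|W'\|_{-1}^2$, and \eqref{g2} follows.

The logarithmic derivative of each weight in $Z$ is at most $(\ell')_+\le C\Theta$. Also $|\frac d{dt}[r]_k|\le[r_t]_k\le Ce^{k/2}\|W'\|_{-1}$. By \eqref{Z}, therefore,
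\[
(Z^2)'\le C\Theta Z^2+C\kappa^{1/2}Z\|W'\|_{-1}\le C(\Theta+J^3\kappa)Z^2+J^{-3}\|W'\|_{-1}^2.
\]
Finally, the skew-symmetry of $K(Q)$ gives $(\|W\|_0^2)'+\frac32\|W\|_1^2\le2\|F\|_{-1}^2$. Adding the last two inequalities to \eqref{g2} and using \eqref{g1}, we obtain \eqref{g3} for large $J$.
\end{proof}

Call an interval $[t_0/2,2J^{10}t_0]\subset[t_*,e^{-J/2}]$ a \emph{window}. Its length in the variable $\ln t$ is less than $11n$, so for large $J$ we can choose at least $J/(24n)$ disjoint windows. By \eqref{s2}, at least half of them satisfy
\begin{equation}\label{good}
\int_{t_0/2}^{2J^{10}t_0}\alpha^2\le C\eps/J.
\end{equation}

\begin{lemma}\label{contr}
On a window satisfying \eqref{good}, we have $Y(J^5t_0)\le C\eps Y(t_0)$.
\end{lemma}

\begin{proof}
Put $t_1=J^5t_0$ and $t_2=J^{10}t_0$. By \eqref{s1} and \eqref{good}, the integral of $\Theta$ over the window is at most $C\eps$. Since $\ell'\le C\Theta$, we have $y(t)\le Cy(s)$ whenever $s\le t$ lie in the window. Averaging over $s\in[t/2,t]$ and using $\int_{t_*}^Ty\le CJ^4$, we get
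\begin{equation}\label{ty}
t\,y(t)\le CJ^4,\qquad t_0\le t\le2t_2.
\end{equation}
From \eqref{g3} and \eqref{g1} we also get
\begin{equation}\label{win}
\sup_{[t_0,t_1]}Y+\int_{t_0}^{t_1}\|W\|_1^2\le CY(t_0),\qquad\int_{t_0}^{t_1}\|F\|_{-1}^2\le C\eps Y(t_0).
\end{equation}

\emph{Step 1: $K(Q(t))$ is almost constant on $[t_0,t_1]$.} The idea is that any change of $U$ on $[t_0,t_1]$ must be dissipated before $t_2$, while the dissipation in the window is small. Fix $0\le h\le t_1-t_0$. For $t\in[t_0,t_2]$ let $\widehat W(t)=(\hat v,\hat r)=U(t+h)-U(t)$ and $\beta(t)=\alpha(t)+\alpha(t+h)$. From $\|Q_t\|\le CJ\alpha$ and \eqref{ty},
\[
\|\hat r\|\le CJt_1^{1/2},\qquad\|B\hat r\|\le CJ^2t_0^{-1/2}.
\]
So \eqref{split} with $\mu_1=J^{-4}t_1^{-1}$ and $\mu_2=J^6t_0^{-1}$ gives
\begin{equation}\label{rhat}
\|\hat r\|_{L^\infty}^2\le Cn\|\widehat W\|_0^2+CJ^{-2}.
\end{equation}
The function $\widehat W$ is a difference of two solutions, so it satisfies an equation of the form \eqref{Weq}. By \eqref{b2}, \eqref{s1} and \eqref{rhat}, the right-hand side $\widehat F$ of this equation obeys $\|\widehat F\|_{-1}^2\le C\beta^2(1+J\|\widehat W\|_0^2)$. We use the energy identity for $\widehat W$ backward in time:
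\[
-\frac d{dt}\|\widehat W\|_0^2=2\|\widehat W\|_1^2-2\langle\widehat F,\widehat W\rangle\le C\beta^2\big(1+J\|\widehat W\|_0^2\big).
\]
By \eqref{ty}, $\|\widehat W(t_2)\|_0\le CJ^4t_1/t_2=C/J$. By \eqref{good}, $\int_{t_0}^{t_2}\beta^2\le C\eps/J$. Gronwall's lemma gives $\|\widehat W(t_0)\|_0^2\le C\eps/J$. With $K_0=K(Q(t_0))$, it follows from \eqref{s1} and \eqref{rhat} that
\begin{equation}\label{frozen}
\|K(Q(t_0+h))-K_0\|_{X_1\to X_{-1}}^2\le C\frac Jn\|\hat r(t_0)\|_{L^\infty}^2\le C\eps.
\end{equation}

\emph{Step 2: the frozen equation.} On the complexification of $X_1$, the quadratic forms of $\Lc\pm K_0$ have real part $\|\cdot\|_1^2$ and imaginary part bounded by $CJ\|\cdot\|_1^2$. The semigroups $e^{-z(\Lc\pm K_0)}$ are therefore holomorphic and contractive on $X_0$ for $|\arg z|<c/J$ \cite[Theorem IX.1.24]{Ka}, and for real $z$ they are adjoint to each other. For $V(t)=e^{-t(\Lc-K_0)}V_0$, Cauchy's estimate gives $\|V'(t)\|_0\le CJt^{-1}\|V_0\|_0$. Hence $\|V(t)\|_1^2=-\langle V'(t),V(t)\rangle\le CJt^{-1}\|V_0\|_0^2$. By duality,
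\begin{equation}\label{semi}
\|e^{-t(\Lc+K_0)}\|_{X_{-1}\to X_0}^2\le CJ/t.
\end{equation}

\emph{Step 3: contraction.} Write \eqref{Weq} as $W'+(\Lc+K_0)W=F+(K_0-K(Q))W$. We estimate the free evolution of $W(t_0)$ by \eqref{semi} and the remainder by the energy inequality. Using \eqref{win} and \eqref{frozen}, we obtain
\begin{align*}
\|W(t_1)\|_0^2&\le\frac{CJ}{t_1}\|W(t_0)\|_{-1}^2+2\int_{t_0}^{t_1}\|F+(K_0-K(Q))W\|_{-1}^2\\
&\le CJ^{-1}M(t_0)+C\eps Y(t_0).
\end{align*}
By \eqref{g2} and \eqref{win}, $M(t_1)\le J^{-5/2}M(t_0)+CJ^{-1}Y(t_0)$. By \eqref{Z} and \eqref{ty}, $Z(t_1)^2\le CJ^{-1}M(t_1)$. Since $J^{-1}\le\eps$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Take $\eps$ so small that the factor in Lemma \ref{contr} is at most $e^{-1}$. Fix $t\in(0,T]$, and let $J$ be as in Lemma \ref{scales} with $e^{-J/2}\le t$. We apply Lemma \ref{contr} in at least $J/(48n)$ disjoint windows, and \eqref{g3} on the rest of $[t_*,t]$. In view of \eqref{s2} and Lemma \ref{growth},
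\[
\|W(t)\|_0^2\le Y(t)\le CJ\exp\Big(\Big(C\eps-\frac1{48}\Big)\frac J{\ln J}\Big).
\]
Since $C$ does not depend on $\eps$, we may fix $\eps$ with $C\eps<1/48$. Letting $J\to\infty$ gives $W(t)=0$. Thus $U=\tilde U$ on $[0,T]$, and on $[T,\infty)$ by Corollary \ref{ws}.

Existence, the energy identity and \eqref{smooth} were obtained in Proposition \ref{exist}. To prove continuous dependence, let $U_0^i\to U_0$ in $X_0$. The compactness argument of Proposition \ref{exist}, together with uniqueness, shows that $U^i\to U$ in $C([\delta,\delta^{-1}];X_1)$ for every $\delta\in(0,1)$. If $t_i\to0$, then $U^i(t_i)\rightharpoonup U_0$ in $X_0$ by \eqref{low}. The convergence is strong by \eqref{Esplit}, because the energy of $U^i(t_i)$ does not exceed that of $U^i_0$. These two facts give uniform convergence in $X_0$ on bounded time intervals. \qed

\section{Long-time Behavior}

In this section we prove Theorem \ref{T3}. We work on $t\ge1$, and constants may depend on the solution.

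\subsection{Convergence to equilibrium}

By \eqref{smooth}, the trajectory is bounded in $H^2\times H^3$ and so is precompact in $X_1$. Since $\D\in L^1(1,\infty)$, there are times $t_i\to\infty$ with $\D(t_i)\to0$ and $U(t_i)\to U_\infty$ in $X_1$. The limit has the form $U_\infty=(0,Q_\infty-Q^\flat)$ with $H(Q_\infty)=0$. By \eqref{alg}, $\G(U_\infty)=0$. The function $E(t)=\E(t)-\lambda\F(Q_\infty)$ decreases to zero. The equations, \eqref{alg} and \eqref{smooth} also give
\begin{equation}\label{speed}
\|U'\|_{-1}\le C\D^{1/2}.
\end{equation}

\begin{lemma}\label{LS}
There are $\theta\in(0,\frac12]$ and $\delta_0,C>0$ such that $|\F(Q)-\F(Q_\infty)|^{1-\theta}\le C\|H(Q)\|$ whenever $Q-Q^\flat\in D(B)$ and $\|Q-Q_\infty\|_{H^1}<\delta_0$.
\end{lemma}

\begin{proof}
We use the following form of the \L ojasiewicz-Simon inequality \cite[Theorem 1]{FM}. Let $X$ be a Banach space that embeds continuously and densely in a Hilbert space, and let $\Phi:X\to\RR$ be analytic. Suppose that $\Phi'(x_0)=0$ and that $\Phi''(x_0):X\to X^*$ is Fredholm of index zero. Then $|\Phi(x)-\Phi(x_0)|^{1-\theta}\le C\|\Phi'(x)\|_{X^*}$ near $x_0$, for some $\theta\in(0,\frac12]$.

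Take $X=D(B^{1/2})\subset L^2$ and $\Phi(q)=\F(Q^\flat+q)$. This is a continuous polynomial with derivative $-H$. Its second derivative $B+g'(Q_\infty)$ is a compact perturbation of an isomorphism.
\end{proof}

If $E$ vanishes at a finite time, the solution is stationary from then on by \eqref{speed}, and there is nothing to prove. Assume therefore that $E>0$. As long as $\|Q-Q_\infty\|_{H^1}<\delta_0$, Lemma \ref{LS} and Poincar\'e's inequality give $E^{1-\theta}\le C\D^{1/2}$. Since $E'=-\D$, this implies
\begin{equation}\label{LSode}
-(E^\theta)'\ge c\D^{1/2}\ge c\|U'\|_{-1},\qquad E'\le-cE^{2(1-\theta)}.
\end{equation}
From time $t_i$ until the first exit from this neighborhood, we thus have
\[
\|U(t)-U(t_i)\|_0^2\le C\|U(t)-U(t_i)\|_{-1}\le CE(t_i)^\theta.
\]
For large $i$ there can be no exit, so \eqref{LSode} holds for all large times. Integrating it gives
\begin{equation}\label{rate}
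\|U(t)-U_\infty\|_{-1}\le CE(t)^\theta\le
\begin{cases}Ct^{-\frac\theta{1-2\theta}}&\text{if }\theta<\frac12,\\ Ce^{-ct}&\text{if }\theta=\frac12.\end{cases}
\end{equation}

\subsection{Convergence rate in higher norms}

Let $W=U-U_\infty$. Since $\alpha$ is bounded, \eqref{b3}, its linearized form and interpolation give
\[
(\|W\|_0^2)'+\tfrac12\|W\|_1^2\le C\|W\|_{-1}^2,\qquad
(\|U'\|_0^2)'+\tfrac12\|U'\|_1^2\le C\|U'\|_{-1}^2\le C_1\|W\|_1^2.
\]
Hence $\mathcal Y=\|U'\|_0^2+4C_1\|W\|_0^2$ satisfies $\mathcal Y'+c\mathcal Y\le C\|W\|_{-1}^2$. So $\mathcal Y^{1/2}$ decays at the rate in \eqref{rate}, possibly with a smaller $c$. By \eqref{b3},
\[
\|W\|_1^2\le C\big(\|U'\|_0\|W\|_0+\|W\|_0^2\big)\le C\mathcal Y.
\]
Every term of \eqref{f} contains one of the factors $u_t$, $Q_t$, $\nabla Q_t$, $u$, $\nabla u$, $H$. By \eqref{smooth}, it follows that $\|f\|\le C(\|U'\|_0+\|W\|_1)$. Lemma \ref{stokes} and \eqref{Hsub} then give $\|u\|_{H^2}+\|H\|_{H^1}\le C\mathcal Y^{1/2}$. Finally, $B(Q-Q_\infty)=-H-g(Q)+g(Q_\infty)$ gives $\|Q-Q_\infty\|_{H^3}\le C\mathcal Y^{1/2}$. This proves Theorem \ref{T3}. \qed

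\section{Appendix}

\begin{proof}[Proof of Lemma \ref{stokes}]
We may assume that $\MM$ is smooth. Indeed, smooth approximations of $\MM$ in $W^{1,4}$ converge uniformly, so they eventually lie between $\nu/2$ and $2\mu$, and the corresponding solutions converge in $\mathbf V$. For smooth uniformly positive coefficients and $f\in L^2$, it is classical that $u\in H^2$ and
\begin{equation}\label{A1}
-\nabla\cdot(\MM\nabla u)+\nabla P=f
\end{equation}
for some $P\in H^1$ of zero mean \cite{GM}. (If $m=3$, regard \eqref{A1} as a system on $\Omega\times\RR/\mathbb Z$, with coefficient $\nu$ in the third direction. On $\T^2$, first subtract the mean of $f$.) It remains to track the constants. Put
\[
R=\|f\|+\big\||\nabla\MM||\nabla u|\big\|+\mu\|\nabla u\|.
\]
Ne\v cas' inequality for functions of zero mean gives $\|P\|\le C\|\nabla P\|_{H^{-1}}\le CR$.

\emph{Tangential derivatives.} Let $\zeta$ be a fixed smooth vector field on $\overline\Omega$ that is tangent to $\partial\Omega$, and let $z=\zeta\cdot\nabla u\in H^1_0$. The operators $\zeta\cdot\nabla$ and $[\zeta\cdot\nabla,\partial_j]$ are bounded from $L^2$ to $H^{-1}$. Applying $\zeta\cdot\nabla$ to \eqref{A1}, we therefore find
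\[
\|-\nabla\cdot(\MM\nabla z)+\nabla(\zeta\cdot\nabla P)\|_{H^{-1}}\le CR,\qquad\nabla\cdot z=\sum_{i,k}\partial_i\zeta_k\,\partial_ku_i.
\]
By Bogovskii's lemma there is $z_0\in H^1_0$ with $\nabla\cdot z_0=\nabla\cdot z$ and $\|z_0\|_{H^1}\le C\|\nabla u\|$. Testing with $z-z_0$ gives $\|z\|_{H^1}\le CR$. The mean of $\zeta\cdot\nabla P$ is bounded by $C\|P\|$, so Ne\v cas' inequality also gives $\|\zeta\cdot\nabla P\|\le C\mu R$. Compactly supported fields $\zeta$ yield the interior estimate. On $\T^2$, constant fields and $z_0=0$ yield $\|u\|_{H^2}\le CR$.

\emph{Normal derivatives.} Extend $\nn$ to a smooth unit field in a collar of $\partial\Omega$, and choose $\zeta=\nn^\perp$ there. Let $w=\sum_{j,k}\nn_j\nn_k\partial_j\partial_ku$, and write $O(R)$ for a function whose $L^2$-norm on the collar is at most $CR$. We have shown that
\[
\partial_j\partial_ku=w\,\nn_j\nn_k+O(R),\qquad\nabla P=(\nn\cdot\nabla P)\nn+O(\mu R).
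\]
Differentiating $\nabla\cdot u=0$ gives $w\cdot\nn=O(R)$. With $\bar w=w-(w\cdot\nn)\nn$, equation \eqref{A1} becomes
\[
-\big(\MM(\bar w\otimes\nn)\big)\nn+(\nn\cdot\nabla P)\nn=O(\mu R).
\]
Taking the scalar product with $\bar w$ removes the pressure, and the positivity of $\MM$ gives $\bar w=O(\mu R)$. Hence $\|u\|_{H^2}\le C\mu R$. To conclude, use
\[
\big\||\nabla\MM||\nabla u|\big\|\le C\|\nabla\MM\|_{L^4}\|\nabla u\|^{1/2}\|u\|_{H^2}^{1/2}
\]
and Young's inequality.
\end{proof}

\end{document}
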